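\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Range Theorems for Frame Representations]{A Short Proof of the Range Theorems for Frame Representations of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldroubi, Larson, Tang and Weber used spectral multiplicity theory to decide when two frames generated by a countable abelian group, and in particular two lattice sampling transforms, have equal, nested or orthogonal spaces of coefficients. We give a short proof of their theorems. The space of coefficients is spanned by the shifts of one sequence, the coefficients of the generator itself, so it is determined by the zero set of one Fourier series. The only tools are Parseval's theorem and the uniqueness of Fourier coefficients. The same argument yields their results on unions of lattices and on wavelet and Weyl-Heisenberg frames.
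\end{abstract}

\maketitle

\section{Introduction}

A frame encodes each vector of a Hilbert space as a square summable sequence. When the frame is redundant, only some sequences occur, and it is useful to know which. Two frames produce the same sequences exactly when they are similar. If they produce orthogonal sequences, then two signals can be encoded, added together, and separated again (see \cite{HL}).

Recall that $\{x_j\}_{j\in J}\subset H$ is a \emph{Bessel sequence} if its \emph{analysis operator}
\[ \Theta: H\to l^2(J),\qquad \Theta x=(\langle x,x_j\rangle)_{j\in J}, \]
is bounded. It is a \emph{frame} if $\Theta$ is also bounded below, and in that case the range of $\Theta$ is closed.

Aldroubi, Larson, Tang and Weber \cite{ALTW} compared these ranges for frames that are orbits of a countable abelian group. The purpose of this note is to give a simpler proof of their main result. It has an abstract form, theorem \ref{T:rep} below, and a form for sampling, which we state now.

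For a measurable set $E\subset\R^d$ of finite measure, let $V_E$ be the space of $f\in L^2(\R^d)$ with $\hat f=0$ almost everywhere off $E$. Each such $f$ has a continuous representative. An invertible real matrix $A$ is a \emph{sampling matrix} for $E$ if
\[ \Theta_A:V_E\to l^2(\Z^d),\qquad \Theta_Af=(f(Az))_{z\in\Z^d}, \]
is bounded and bounded below. Write $\lambda$ for Lebesgue measure on $\T^d=\R^d/\Z^d$, and for $h\in L^2(\R^d)$ put
\[ [h]_A(\xi)=\sum_{k\in\Z^d}|h(A^{*-1}(\xi+k))|^2,\qquad
\Sigma_A(h)=\{\xi\in\T^d:[h]_A(\xi)\neq0\}. \]
Thus $[\chi_E]_A$ is the function called $m_A$ in \cite{ALTW}, and $\Sigma_A(\chi_E)$ is its support set.

\begin{theorem}\label{T:sampling}
Suppose that $A$ and $B$ are sampling matrices for $E$ and $F$, respectively. With $X=\Sigma_A(\chi_E)$ and $Y=\Sigma_B(\chi_F)$,
\begin{enumerate}
\item $\Theta_A(V_E)=\Theta_B(V_F)\iff\lambda(X\Delta Y)=0$;
\item $\Theta_A(V_E)\perp\Theta_B(V_F)\iff\lambda(X\cap Y)=0$;
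\item $\Theta_A(V_E)\cap\Theta_B(V_F)\neq\{0\}\iff\lambda(X\cap Y)>0$;
\item $\Theta_A(V_E)\subset\Theta_B(V_F)\iff\lambda(X\setminus Y)=0$;
\item if the two ranges meet only in $0$, then they are orthogonal;
\item the orthogonal projections onto the two ranges commute.
\end{enumerate}
\end{theorem}

In \cite{ALTW}, item 5 also assumes a positive angle between the ranges. That hypothesis is not needed.

The same method gives the other two theorems announced in \cite{ALTW}. Let $T_\alpha f=f(\cdot-\alpha)$, $M_\alpha f=e^{2\pi i\langle\alpha,\cdot\rangle}f$ and $D_Af=|\det A|^{1/2}f(A\,\cdot)$. In these two statements $A,B,X,Y$ are invertible matrices, and the indices range over $m\in\Z$, $l,z\in\Z^d$ and $1\le j\le n$.

\begin{theorem}\label{T:affine}
Let $\Theta$ and $\Theta'$ be the analysis operators of frames $\{D_{A^m}T_{Xz}\psi_j\}$ and $\{D_{B^m}T_{Yz}\phi_j\}$ for $L^2(\R^d)$. Put $E_j=\Sigma_X(\hat\psi_j)$ and $F_j=\Sigma_Y(\hat\phi_j)$.
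\begin{enumerate}
\item If $\ran\Theta\subset\ran\Theta'$, then $\lambda(E_j\setminus F_j)=0$ for all $j$.
\item If $\ran\Theta=\ran\Theta'$, then $\lambda(E_j\Delta F_j)=0$ for all $j$.
\item If $\lambda(E_j\cap F_j)=0$ for all $j$, then $\ran\Theta\perp\ran\Theta'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:WH}
Let $\Theta$ and $\Theta'$ be the analysis operators of frames $\{M_{Al}T_{Xz}f_j\}$ and $\{M_{Bl}T_{Yz}g_j\}$ for $L^2(\R^d)$. Put
\[ E_j=\Sigma_X(\hat f_j),\quad F_j=\Sigma_Y(\hat g_j),\quad \tilde E_j=\Sigma_A(f_j),\quad \tilde F_j=\Sigma_B(g_j). \]
\begin{enumerate}
\item If $\ran\Theta\subset\ran\Theta'$, then $\lambda(E_j\setminus F_j)=\lambda(\tilde E_j\setminus\tilde F_j)=0$ for all $j$.
\item If $\ran\Theta=\ran\Theta'$, then $\lambda(E_j\Delta F_j)=\lambda(\tilde E_j\Delta\tilde F_j)=0$ for all $j$.
\item If $\lambda(E_j\cap F_j)=0$ for all $j$, then $\ran\Theta\perp\ran\Theta'$.
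\item If $X^*A=Y^*B$ and $\lambda(\tilde E_j\cap\tilde F_j)=0$ for all $j$, then $\ran\Theta\perp\ran\Theta'$.
\end{enumerate}
\end{theorem}

The proofs in \cite{ALTW} use Stone's theorem, the classification of representations by multiplicity, an embedding into the regular representation, a characterization of frame vectors and a polar decomposition. The possible relations between the ranges are then treated one at a time. We replace all of this with one observation. The range of $\Theta$ is generated by the shifts of the single sequence $\Theta v$, where $v$ generates the frame. In the case of sampling, this sequence consists of the samples of the sinc function of the band. Section 2 turns the observation into a formula for the range, and sections 3 and 4 apply the formula.

Throughout, Hilbert spaces are separable, inner products are linear in the first variable, and $\hat f(\omega)=\int f(x)e^{-2\pi i\langle\omega,x\rangle}dx$. Theorem numbers agree with those in the arXiv version of \cite{ALTW}.

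\section{Representation Theory}

Let $G$ be a countable discrete abelian group, written additively. Let $\lambda$ be the Haar probability measure on its dual $\widehat G$, and let $e_g(\xi)=\xi(g)$. We assume two textbook facts \cite[Chapter 4]{F}.
\begin{itemize}
\item \emph{Parseval.} The map $\F c=\sum_g c_ge_g$ is unitary from $l^2(G)$ onto $L^2(\widehat G,\lambda)$.
\item \emph{Uniqueness.} A complex Borel measure $\nu$ on $\widehat G$ is determined by its Fourier coefficients $\int\overline{e_g}\,d\nu$. In particular, so is an integrable function.
\end{itemize}
We write $L^2(S)$ for the subspace of $L^2(\widehat G,\lambda)$ consisting of the functions that vanish almost everywhere off $S$.

Let $\pi$ be a unitary representation of $G$ on $H$. Call $v\in H$ a \emph{Bessel vector} or a \emph{frame vector} if the orbit $\{\pi(g)v\}_{g\in G}$ is a Bessel sequence or a frame, and let $\Theta_v$ be the analysis operator of the orbit. For a Bessel vector $v$, define
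\[ p_v=\F\Theta_vv=\sum_{g\in G}\langle v,\pi(g)v\rangle e_g\in L^2(\widehat G,\lambda),\qquad S_v=\{\xi:p_v(\xi)\ne0\}. \]
We call $S_v$ the \emph{spectrum} of $v$.

\begin{lemma}\label{L:key}
For every Bessel vector $v$, the closure of $\F\Theta_v(H)$ is $L^2(S_v)$.
\end{lemma}

\begin{proof}
The operator $\Theta_v$ is bounded and vanishes on the orthogonal complement of the orbit. Hence the closure of $\F\Theta_v(H)$ is the closed span of the functions
\[ \F\Theta_v\pi(h)v=\sum_{g\in G}\langle v,\pi(g-h)v\rangle e_g=e_hp_v,\qquad h\in G. \]
A function $u\in L^2(\widehat G,\lambda)$ is orthogonal to all of these exactly when every Fourier coefficient of the integrable function $u\overline{p_v}$ is zero. By uniqueness, this means that $u=0$ almost everywhere on $S_v$. Now take orthogonal complements.
\end{proof}

The last step is the classical argument for Wiener's theorem on the span of translates in $L^2$ \cite{Wi}. The function $p_v$ is the bracket of Hern\'andez, \v{S}iki\'c, Weiss and Wilson \cite{HSWW}, and we do not claim the formula in the lemma as new. The closest earlier work is that of Barbieri, Hern\'andez and Paternostro \cite{BHP}, who identify the bracket with the Gramian $\Theta_v\Theta_v^*$. The formula follows from their result by computing the kernel of the Gramian. See \cite{BL,RS} for systems of translates, and \cite{BI} for an approach through range functions.

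The Gramian route first realizes an operator on $l^2(G)$ as multiplication by $p_v$. The proof above needs only the one sequence $\Theta_vv$. It uses no adjoint or multiplication operator, and it does not need to know that $p_v$ is bounded or nonnegative.

\begin{lemma}\label{L:compare}
Let $v$ and $w$ be Bessel vectors for two representations of $G$, and let $R_v$ and $R_w$ be the closures of $\ran\Theta_v$ and $\ran\Theta_w$. Then
\begin{enumerate}
\item $R_v=R_w\iff\lambda(S_v\Delta S_w)=0$;
\item $R_v\perp R_w\iff\lambda(S_v\cap S_w)=0$;
\item $R_v\cap R_w\ne\{0\}\iff\lambda(S_v\cap S_w)>0$;
\item $R_v\subset R_w\iff\lambda(S_v\setminus S_w)=0$;
\item if $R_v\cap R_w=\{0\}$, then $R_v\perp R_w$;
\item the orthogonal projections onto $R_v$ and $R_w$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
By lemma \ref{L:key}, the unitary $\F$ turns the two projections into multiplication by $\chi_{S_v}$ and by $\chi_{S_w}$. They therefore commute, and their product is the projection onto $R_v\cap R_w$. This product corresponds to $\chi_{S_v\cap S_w}$. It is zero exactly when $\lambda(S_v\cap S_w)=0$, which gives items 2, 3 and 5. It equals the first projection exactly when $\lambda(S_v\setminus S_w)=0$, which gives items 4 and 1.
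\end{proof}

These two lemmas are all that theorems \ref{T:sampling}, \ref{T:affine} and \ref{T:WH} require from this section. The abstract theorem of \cite{ALTW} is phrased in terms of multiplicity functions, so to recover it we must translate that language.

By definition, the multiplicity function of $\pi$ is read from a unitary
\[ U:H\to\bigoplus_{j\ge1}L^2(F_j,\mu) \]
that turns each $\pi(g)$ into multiplication by $e_g$. Here $\mu$ is a finite Borel measure on $\widehat G$, and $F_1\supset F_2\supset\cdots$ are Borel sets. The multiplicity function is $\sum_j\chi_{F_j}$, and its support is $F_1$. Since the sets $F_j$ can be altered by $\mu$-null sets, a normalization is needed. For a representation with a frame vector, the one used in \cite{ALTW} is $\mu|_{F_1}\sim\lambda|_{F_1}$, where $\sim$ means that the measures have the same null sets.

\begin{lemma}\label{L:mult}
If $v$ is a frame vector for $\pi$, then $\mu|_{F_1}\sim\lambda|_{S_v}$. Thus the normalization is achieved by intersecting each $F_j$ with $S_v$, and whenever it holds, $\lambda(F_1\Delta S_v)=0$.
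\end{lemma}

\begin{proof}
Let $r=\sum_j|(Uv)_j|^2$, with each component extended by zero. The measures $r\,d\mu$ and $p_v\,d\lambda$ both have the Fourier coefficients $\langle v,\pi(g)v\rangle$, so they are equal. Let $Z=\{\xi\in F_1:r(\xi)=0\}$. The vector $U^*(\chi_Z,0,0,\dots)$ is orthogonal to the frame $\{\pi(g)v\}$, so $\mu(Z)=0$. Therefore
\[ \mu|_{F_1}\sim r\,d\mu=p_v\,d\lambda\sim\lambda|_{S_v}.\qedhere \]
\end{proof}

\begin{theorem}\label{T:rep}
Let $v\in H$ and $w\in K$ be frame vectors for two representations of $G$, whose multiplicity functions have supports $E$ and $F$. Then
\begin{enumerate}
\item $\Theta_v(H)=\Theta_w(K)\iff\lambda(E\Delta F)=0$;
\item $\Theta_v(H)\perp\Theta_w(K)\iff\lambda(E\cap F)=0$;
\item $\Theta_v(H)\cap\Theta_w(K)\ne\{0\}\iff\lambda(E\cap F)>0$;
\item $\Theta_v(H)\subset\Theta_w(K)\iff\lambda(E\setminus F)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
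Both ranges are closed. By lemma \ref{L:mult}, $E=S_v$ and $F=S_w$ up to null sets. Apply lemma \ref{L:compare}.
\end{proof}

\section{Sampling Theory}

From now on $G=\Z^d$ and $\widehat G=\T^d$, with $e_z(\xi)=e^{-2\pi i\langle\xi,z\rangle}$. Every spectrum that we need comes from one change of variables.

\begin{proposition}\label{P:spec}
Let $A$ be invertible and let $\phi\in L^2(\R^d)$.
\begin{enumerate}
\item If $\phi$ is a Bessel vector for $z\mapsto T_{Az}$, its spectrum is $\Sigma_A(\hat\phi)$.
\item If $\phi$ is a Bessel vector for $z\mapsto M_{Az}$, its spectrum is $-\Sigma_A(\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $h\in L^2(\R^d)$, substitute $\xi=A^*\omega$ and cut $\R^d$ into unit cubes. This gives
\[ \int_{\R^d}|h(\omega)|^2e^{2\pi i\langle\omega,Az\rangle}d\omega=|\det A|^{-1}\int_{\T^d}[h]_A\,\overline{e_z}\,d\lambda . \]
The case $z=0$ shows that $[h]_A$ is integrable, which justifies the interchange of sum and integral for every $z$. For $h=\hat\phi$ the left side is $\langle\phi,T_{Az}\phi\rangle$, so uniqueness gives $p_\phi=|\det A|^{-1}[\hat\phi]_A$ in case 1. For $h=\phi$ the left side is $\langle\phi,M_{-Az}\phi\rangle$, so $p_\phi(\xi)=|\det A|^{-1}[\phi]_A(-\xi)$ in case 2.
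\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:sampling}]
Define $\phi\in V_E$ by $\hat\phi=\chi_E$. Fourier inversion gives $f(Az)=\langle f,T_{Az}\phi\rangle$ for $f\in V_E$. Thus $\Theta_A=\Theta_\phi$ for the representation $z\mapsto T_{Az}$ on $V_E$. Its range is closed, and $S_\phi=X$ by proposition \ref{P:spec}. The same holds for $B$, $F$ and $Y$. The six assertions are now the six items of lemma \ref{L:compare}.
\end{proof}

We remark that the range of $\Theta_A$ can also be found by a classical route. One applies Poisson summation to an arbitrary $f\in V_E$, and uses the theorem that $A$ is a sampling matrix exactly when the translates of $E$ by $A^{*-1}\Z^d$ are essentially disjoint (see \cite[Proposition 3.1]{OU}). Our proof periodizes only $\chi_E$ and does not use that theorem. It therefore applies without change to the closure of the range of any bounded sampling transform, as is needed for unions of lattices.

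\subsection{Unions of Lattices}

The remaining results concern analysis operators that split into blocks of the kind already treated.

\begin{lemma}\label{L:blocks}
Let $I$ be countable, and let
\[ \Theta=(\Theta_{v_i}U_i)_{i\in I},\qquad \Theta'=(\Theta_{w_i}V_i)_{i\in I} \]
be bounded operators from $H$ and $K$, respectively, into $\bigoplus_{i\in I}l^2(G)$. Here $U_i$ and $V_i$ are unitaries, and $v_i$ and $w_i$ are Bessel vectors for representations of $G$ that may depend on $i$.
\begin{enumerate}
\item[(a)] If $\ran\Theta\subset\ran\Theta'$, then $\lambda(S_{v_i}\setminus S_{w_i})=0$ for all $i$.
\item[(b)] If $\lambda(S_{v_i}\cap S_{w_i})=0$ for all $i$, then $\ran\Theta\perp\ran\Theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), projecting onto the $i$th summand gives $\ran\Theta_{v_i}\subset\ran\Theta_{w_i}$. Take closures and apply item 4 of lemma \ref{L:compare}. For (b), item 2 of that lemma shows that every term vanishes in
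\[ \langle\Theta x,\Theta'y\rangle=\sum_{i\in I}\langle\Theta_{v_i}U_ix,\Theta_{w_i}V_iy\rangle.\qedhere \]
\end{proof}

In each application below, the vectors $v_i$ and $w_i$ are Bessel because a block of a bounded operator is bounded.

\begin{theorem}\label{T:unions}
Let $A_1,\dots,A_n$ and $B_1,\dots,B_n$ be invertible matrices such that $\Theta=(\Theta_{A_i})_{i=1}^n$ is bounded on $V_E$ and $\Theta'=(\Theta_{B_i})_{i=1}^n$ is bounded on $V_F$. Put $X_i=\Sigma_{A_i}(\chi_E)$ and $Y_i=\Sigma_{B_i}(\chi_F)$.
\begin{enumerate}
\item If $\ran\Theta=\ran\Theta'$, then $\lambda(X_i\Delta Y_i)=0$ for all $i$.
\item If $\lambda(X_i\cap Y_i)=0$ for all $i$, then $\ran\Theta\perp\ran\Theta'$.
\item If $\ran\Theta\cap\ran\Theta'\ne\{0\}$, then $\lambda(X_i\cap Y_i)>0$ for some $i$.
\item If $\ran\Theta\subset\ran\Theta'$, then $\lambda(X_i\setminus Y_i)=0$ for all $i$.
\end{enumerate}
\end{theorem}

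\begin{proof}
As in the proof of theorem \ref{T:sampling}, the $i$th blocks have spectra $X_i$ and $Y_i$. Lemma \ref{L:blocks} gives items 4 and 2, and these imply items 1 and 3.
\end{proof}

Weber \cite{We1} proved the converse of item 2, which we do not reprove. See \cite{We2,RGFS} for orthogonality criteria for more general systems of translates.

\section{Affine and Weyl-Heisenberg Frames}

It remains to identify the blocks in theorems \ref{T:affine} and \ref{T:WH}. In both theorems, item 2 follows by applying item 1 in each direction.

\begin{proof}[\bf Proof of Theorem \ref{T:affine}]
Fix $(m,j)$ and let $z$ vary. The resulting block of $\Theta$ is $\Theta_{\psi_j}D_{A^m}^*$, for the representation $z\mapsto T_{Xz}$. By proposition \ref{P:spec}, the spectrum of $\psi_j$ is $E_j$. The matching block of $\Theta'$ has spectrum $F_j$. Items 1 and 3 follow from lemma \ref{L:blocks}.
\end{proof}

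\begin{proof}[\bf Proof of Theorem \ref{T:WH}]
First fix $(l,j)$ and let $z$ vary. The block of $\Theta$ is $\Theta_{f_j}M_{Al}^*$, for the representation $z\mapsto T_{Xz}$, and its spectrum is $E_j$. The matching block of $\Theta'$ has spectrum $F_j$. Lemma \ref{L:blocks} gives item 3 and the first half of item 1.

Next fix $(z,j)$ and let $l$ vary. The block of $\Theta$ is now the analysis operator of the vector $T_{Xz}f_j$, for the representation $l\mapsto M_{Al}$. Since
\[ [T_{Xz}f_j]_A(\xi)=[f_j]_A(\xi-A^*Xz), \]
proposition \ref{P:spec} shows that its spectrum is $-(\tilde E_j+A^*Xz)$. The matching block of $\Theta'$ has spectrum $-(\tilde F_j+B^*Yz)$. Lemma \ref{L:blocks}(a), applied to the blocks with $z=0$, gives the second half of item 1. If $X^*A=Y^*B$, then $A^*Xz=B^*Yz$ for every $z$. The two spectra are then images of $\tilde E_j$ and $\tilde F_j$ under the same measure preserving bijection of $\T^d$, and lemma \ref{L:blocks}(b) gives item 4.
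\end{proof}

\begin{thebibliography}{99}

\bibitem{ALTW} A.~Aldroubi, D.~Larson, W.-S.~Tang and E.~Weber, \emph{Geometric aspects of frame representations of abelian groups}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4767--4786; arXiv:math/0308250.

\bibitem{BHP} D.~Barbieri, E.~Hern\'andez and V.~Paternostro, \emph{Group Riesz and frame sequences: the bracket and the Gramian}, arXiv:1608.02767.

\bibitem{BL} J.~Benedetto and S.~Li, \emph{The theory of multiresolution analysis frames and applications to filter banks}, Appl. Comput. Harmon. Anal. \textbf{5} (1998), 389--427.

\bibitem{BI} M.~Bownik and J.~Iverson, \emph{Multiplication-invariant operators and the classification of LCA group frames}, arXiv:1912.04420.

\bibitem{F} G.~Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem{HL} D.~Han and D.~Larson, \emph{Frames, bases and group representations}, Mem. Amer. Math. Soc. \textbf{147} (2000), no.~697.

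\bibitem{HSWW} E.~Hern\'andez, H.~\v{S}iki\'c, G.~Weiss and E.~Wilson, \emph{Cyclic subspaces for unitary representations of LCA groups; generalized Zak transform}, Colloq. Math. \textbf{118} (2010), 313--332.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{On multi-dimensional sampling and interpolation}, arXiv:1304.0648.

\bibitem{RGFS} N.~Redhu, A.~Gumber, H.~F\"uhr and N.~K.~Shukla, \emph{Characterization and construction of pairwise orthogonal Parseval frames with applications to sampling}, arXiv:2607.13590.

\bibitem{RS} A.~Ron and Z.~Shen, \emph{Frames and stable bases for shift-invariant subspaces of $L_2(\R^d)$}, Canad. J. Math. \textbf{47} (1995), 1051--1094.

\bibitem{We1} E.~Weber, \emph{The geometry of sampling on unions of lattices}, arXiv:math/0308251.

\bibitem{We2} E.~Weber, \emph{Orthogonal frames of translates}, arXiv:math/0310161.

\bibitem{Wi} N.~Wiener, \emph{Tauberian theorems}, Ann. of Math. (2) \textbf{33} (1932), 1--100.

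\end{thebibliography}

\end{document}
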